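\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Engel conditions between fixed points and commutators]{Profinite groups with Engel conditions\\ between fixed points and commutators\\ of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a coprime automorphism of prime order of a profinite group $G$. Suppose that for every fixed point $c$ of $\varphi$ and every commutator $x=[g,\varphi]$ we have $[c,{}_nx]=[x,{}_nc]=1$ for some $n=n(c,x)$. We prove that $G$ is locally nilpotent modulo a normal subgroup consisting of fixed points. Consequently, $[G,\varphi]$ is locally nilpotent, and so is $G$ whenever $C_G(\varphi)$ is an Engel group. The result has a converse and extends to arbitrary finite groups of coprime automorphisms.
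\end{abstract}
\maketitle

\section{Introduction}

A finite group $A$ acting by continuous automorphisms on a profinite group $G$ is said to act \textit{coprimely} if $|A|$ is coprime to the index of every open subgroup of $G$. An automorphism $\f$ of finite order is \textit{coprime} if $\langle\f\rangle$ acts coprimely. The fixed points of such an automorphism largely control the structure of the group. The model result is that $G$ is nilpotent if $\f$ has prime order and $C_G(\f)=1$, by the theorems of Thompson~\cite{tho} and Higman~\cite{hig}.

Write $[y,{}_nx]$ for the commutator $[y,x,\dots,x]$ with $n$ entries $x$. An element $g$ is \textit{right Engel} in $G$ if for each $x\in G$ we have $[g,{}_nx]=1$ for some $n$, and \textit{left Engel} if for each $x\in G$ we have $[x,{}_ng]=1$ for some $n$. An \textit{Engel group} is a group consisting of such elements. Wilson and Zelmanov \cite{wi-ze} showed that profinite Engel groups are locally nilpotent. Acciarri, Khukhro and Shumyatsky \cite{aks} proved that a profinite group $G$ is locally nilpotent if it has a coprime automorphism $\f$ of prime order whose fixed points are right Engel in $G$. Khukhro and Shumyatsky \cite{ks22} obtained an open locally nilpotent subgroup when the fixed points have finite right Engel sinks. Recently Machado and Shumyatsky \cite{ma-sh} extended the theorem of \cite{aks} to automorphisms of any finite order, assuming in addition that the fixed points of all nontrivial powers of $\f$ are left Engel in $G$.

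In all these results a fixed point is tested against every element of $G$. We show that it is enough to test it against the commutators $[g,\f]=g^{-1}g^{\f}$. These form a set of Haar measure zero as soon as $C_G(\f)$ is infinite. No element is assumed to be Engel in $G$, and nothing is assumed about the group $C_G(\f)$ itself.

\begin{theorem}\label{t-prime}
Let $\f$ be a coprime automorphism of prime order of a profinite group $G$, and let $Z$ be the largest normal subgroup of $G$ contained in $C_G(\f)$. Suppose that for every $c\in C_G(\f)$ and every $x=[g,\f]$, $g\in G$, there is $n=n(c,x)$ such that
$$
[c,{}_nx]=[x,{}_nc]=1.
$$
Then $G/Z$ and $[G,\f]$ are locally nilpotent. If $C_G(\f)$ is an Engel group, then $G$ is locally nilpotent.
\end{theorem}

The inverse of a right Engel element is left Engel \cite{hei}, so the last assertion contains the theorem of \cite{aks}. Theorem~\ref{t-prime} is the case $A=\langle\f\rangle$ of the following criterion, in which
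$$
I_G(A)=\{[g,\alpha]\mid g\in G,\ \alpha\in A\}.
$$

\begin{theorem}\label{t-main}
Let a finite group $A\ne 1$ act coprimely on a profinite group $G$, and let $Z$ be the largest normal subgroup of $G$ contained in $C_G(A)$. The following are equivalent.
\begin{enumerate}
\item Every $x\in I_G(A)$ has the two properties
\begin{itemize}
\item[\rm (R)] if $c\in C_G(A)$, then $[c,{}_nx]=1$ for some $n=n(c,x)$;
\item[\rm (L)] if $b\in C_G(\psi)$, $1\ne\psi\in A$, then $[x,{}_nb]=1$ for some $n=n(b,x)$.
\end{itemize}
\item The group $G/Z$ is locally nilpotent.
\item For every finitely generated $A$-invariant subgroup $H$, the subgroup $[H,A]$ lies in a finite term of the upper central series of $H$.
\end{enumerate}
Under these conditions $[G,A]$ is locally nilpotent, and $G$ is locally nilpotent if $C_G(A)$ is an Engel group.
\end{theorem}

The theorem of \cite{ma-sh} corresponds to a cyclic group $A$, with (R) and (L) required for all $x\in G$. We record two consequences. The first concerns finite groups.

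\begin{corollary}\label{c-fin}
Suppose that in Theorem~\ref{t-main} the group $G$ is finite and that {\rm (R)} and {\rm (L)} hold with one and the same $n$. Then $G/Z$ and $[G,A]$ are $k$-Engel groups for some $k$ depending only on $n$ and $|A|$.
\end{corollary}

The second strengthens a recent theorem of Khukhro and Shumyatsky \cite{ks26}. Under the same hypothesis they proved that $[G,A]$ is pronilpotent, and they obtained the last assertion for soluble $A$.

\begin{corollary}\label{c-orb}
Let a finite group $A$ act coprimely on a profinite group $G$, and suppose that for each $\f\in A$ every $\langle\f\rangle$-orbit generates a nilpotent subgroup. Then $[G,A]$ is locally nilpotent. If $C_G(A)$ is locally nilpotent, then so is $G$.
\end{corollary}

Neither of the two Engel conditions can be omitted from Theorem~\ref{t-prime}. For an odd prime $p$ take $T\cong\Z_p$ and the two-generator non-nilpotent group $G=\F_p[[T]]\rtimes T$. For the involution that inverts $\F_p[[T]]$ and fixes $T$ we always have $[c,x,x]=1$. For the involution induced by inverting $T$ we always have $[x,c,c]=1$. In both cases $Z=1$. We do not know whether the condition $[c,{}_nx]=1$ alone makes the subgroup $[G,\f]$ locally nilpotent.

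The proofs in \cite{aks,ks26,ma-sh} apply Zelmanov's nilpotency theorem \cite{ze} to a Lie algebra associated with the group, after verifying a polynomial identity and the ad-nilpotency of all commutators in the generators. Under our hypotheses both properties can fail for the Lie algebra of $G$, and we use Zelmanov's theorem only for the action of the fixed points on the other eigenspaces. The main step is instead a finiteness theorem for graded Lie algebras, proved in \S\,\ref{s-lie}. It combines an argument on words in the spirit of Shirshov \cite{shi} with the induction devised by Kreknin \cite{kre} for fixed-point-free automorphisms. In \S\,\ref{s-pron} we apply it over a suitable residue field of $\widehat\Z$, which deals with all Sylow subgroups at once. The reduction to pronilpotent groups in \S\,\ref{s-fin} uses the classification of finite simple groups. In \S\,\ref{s-end} a category argument takes us from finitely generated groups to arbitrary ones.

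\section{Preliminaries}

\subsection*{Lie algebras}
Commutators are left-normed, and modules are right modules. A \textit{graded} space, Lie algebra or module is one of the form $X=\bigoplus_{k\geq1}X_{(k)}$, with weights adding under multiplication. Elements of $X_{(k)}$ are \textit{homogeneous of weight}~$k$, and we put $X_{\geq t}=\bigoplus_{k\geq t}X_{(k)}$. For an automorphism $\psi$ we write $[v,\psi]=v^\psi-v$. If multiplication by $|A|$ is bijective on an $A$-module $X$, then $X=C_X(A)\oplus[X,A]$, and $[X,A]$ is the sum of the $[X,\psi]$, $\psi\in A$.

We need the following theorem of Zelmanov \cite{ze}.

\begin{theorem}\label{t-z}
A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set such that these generators and all commutators in them are ad-nilpotent.
\end{theorem}

\subsection*{Profinite groups}
Subgroups are closed, and generation is topological. Actions need not be faithful. The following facts about a coprime action of $A$ on $G$ are used freely; they follow from their finite versions in \cite[Chapters~5 and~6]{gor}. Fixed points in a quotient by an invariant normal subgroup are images of fixed points. We have $G=C_G(A)[G,A]$ and $[G,A,A]=[G,A]$. Invariant Sylow $p$-subgroups exist and are conjugate under $C_G(A)$. By the first of these facts, condition (1) of Theorem~\ref{t-main} passes to invariant sections.

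The conjugates of $A$ in the semidirect product $GA$ generate $[G,A]A$. Therefore the subgroup $Z$ of Theorem~\ref{t-main} is
\begin{equation}\label{e-core}
Z=\bigcap_{g\in G}C_G(A^g)=C_G(A)\cap C_G([G,A]).
\end{equation}

\subsection*{Associated Lie algebras}
Let $G$ be a finitely generated pronilpotent group, and let $\g_k=\g_k(G)$ be the terms of its lower central series. Group commutation makes
$$
\Lambda=\bigoplus_{k\geq1}\g_k/\g_{k+1}
$$
a graded Lie algebra over $\widehat\Z$. It is generated by $\Lambda_{(1)}$, and each $\Lambda_{(k)}$ is a finitely generated $\widehat\Z$-module. When an element $u$ is given as a member of $\g_k$, we denote its image in $\Lambda_{(k)}$ by $\bar u$.

The next lemma is a form of the linearization argument of Higman, as applied to cosets in \cite{wi-ze}.

\begin{lemma}\label{l-lin}
Let $x_0,b_0\in G$ and $u\in\g_k$.
\begin{itemize}
\item[\rm (i)] If $b\in\g_l$ and $[x_0,{}_nb]=[x_0u,{}_nb]=1$, then $[\bar u,{}_n\bar b]=0$.
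\item[\rm (ii)] If $b_i\in\g_{k_i}$ for $i=1,\dots,n$ and
$[x_0u^{\e_0},\,{}_n(b_0b_1^{\e_1}\cdots b_n^{\e_n})]=1$
for all $\e_0,\dots,\e_n\in\{0,1\}$, then
$\sum_{\pi\in S_n}[\bar u,\bar b_{\pi(1)},\dots,\bar b_{\pi(n)}]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The formula $[yu,b]=[y,b][y,b,u][u,b]$ shows by induction that $[x_0u,{}_ib]=[x_0,{}_ib]u_i$, where $u_i\in\g_{k+il}$ and $\bar u_i=[\bar u,{}_i\bar b]$. By hypothesis, $u_n=1$.

(ii) In the abstract free group $\Phi$ on $X,B,Y_0,\dots,Y_n$, let $\theta_i$ be the endomorphism that kills $Y_i$ and fixes the other generators. Start from $w=[XY_0,{}_n(BY_1\cdots Y_n)]$ and apply the operations $v\mapsto v\,\theta_i(v)^{-1}$ for $i=0,\dots,n$ in turn. The resulting word $w^*$ is killed by every $\theta_i$. It is a product of words obtained from $w^{\pm1}$ by deleting some of the $Y_i$, so its value at $(x_0,b_0,u,b_1,\dots,b_n)$ is $1$.

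We have $w^*\in\g_{n+1}(\Phi)$. Its image in the free Lie ring is the part of
$[X+Y_0,\,{}_n(B+Y_1+\dots+Y_n)]$ that involves every $Y_i$. Hence
$$
w^*=\Big(\prod_{\pi\in S_n}[Y_0,Y_{\pi(1)},\dots,Y_{\pi(n)}]\Big)w',
$$
where $w'\in\g_{n+2}(\Phi)$ is killed by every $\theta_i$. An element of the free Lie ring killed by every $\theta_i$ is a linear combination of commutators involving all the $Y_i$. Removing leading terms one after another, we write $w'$, modulo any prescribed $\g_N(\Phi)$, as a product of powers of such commutators of weight at least $n+2$. Their values lie in $\g_{k+k_1+\dots+k_n+1}$, and the result follows.
\end{proof}

\section{Graded Lie algebras with automorphisms}\label{s-lie}

This section is devoted to the Lie algebra counterpart of Theorem~\ref{t-main}.

\begin{theorem}\label{t-lie}
Let $L$ be a graded Lie algebra over a field $F$, generated by a finite-dimensional component $L_{(1)}$. Let a finite group $A\ne1$, of order invertible in $F$, act on $L$ by automorphisms preserving weights. Suppose that the following hold for every $1\ne\psi\in A$.
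\begin{itemize}
\item[\rm (a)] There are $n,r$ such that
$\sum_{\pi\in S_n}[v,b_{\pi(1)},\dots,b_{\pi(n)}]=0$
for all $v\in[L,\psi]_{\geq r}$ and $b_1,\dots,b_n\in C_L(\psi)_{\geq r}$.
\item[\rm (b)] For each homogeneous $b\in C_L(\psi)$, some power of $\operatorname{ad}b$ annihilates $[L,A]$.
\item[\rm (c)] For each homogeneous $y\in[L,\psi]$ and each $c\in C_L(A)$, some power of $\operatorname{ad}y$ annihilates $c$.
\end{itemize}
Then $[L,A]$ is finite-dimensional.
\end{theorem}

We start with a lemma on modules. Its point is that the Lie algebra $B$ need not be finitely generated.

\begin{lemma}\label{l-words}
Let $B$ be a graded Lie algebra over a field and $W$ a graded $B$-module, both with finite-dimensional components. Suppose that
\begin{itemize}
\item[\rm (i)] there is a nonzero multilinear associative polynomial $f(z_1,\dots,z_n)$ such that $Wf(g_1,\dots,g_n)=0$ for all $g_i\in B$;
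\item[\rm (ii)] any finitely many homogeneous elements of $B$ generate a nilpotent associative algebra of operators on $W$;
\item[\rm (iii)] every submodule $W_{\geq s}$ is finitely generated.
\end{itemize}
Then $W$ is finite-dimensional.
\end{lemma}

\begin{proof}
Fix finitely many homogeneous generators of $W$, and a homogeneous basis $e_1,e_2,\dots$ of $B$ listed in order of non-decreasing weight. We call the $e_j$ \textit{letters} and order them by their indices. A \textit{word} is a formal expression $u=we_{j_1}\cdots e_{j_l}$, $l\geq0$, where $w$ is one of the chosen generators. It has a weight and a value in $W$, and there are finitely many words of each weight.

Let $\mu_j(u)$ be the number of occurrences of $e_j$ in $u$, and $\sigma_j(u)$ the sum of the positions at which it occurs. We compare two finitely supported sequences at the largest index where they differ. For words of equal weight write $u'\prec u$ if
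$$
\mu(u')<\mu(u),\qquad\text{or}\qquad \mu(u')=\mu(u)\ \text{ and }\ \sigma(u')<\sigma(u).
$$
This is a strict partial order, and $u'\prec u$ implies $u'e\prec ue$ for any letter $e$. Call $u$ \textit{irreducible} if its value is not in the span of the values of the words $u'\prec u$. The values of the irreducible words are nonzero and span $W$. An initial segment of an irreducible word is irreducible.

We claim that for each word $u$ only finitely many of the words $ue$ are irreducible. Let $d$ be the weight of $u$. By (iii), the module $W_{\geq d+1}$ is generated by homogeneous elements with weights between $d+1$ and some $d'>d$. Let $e$ be a letter of weight $k>d'$. Then the value of $ue$ is a linear combination of elements $ve_{j_1}\cdots e_{j_l}$ of weight $d+k$, where $v$ is one of these generators. The letters $e_{j_i}$ have weight less than $k$, because $v$ has weight greater than $d$. The element $v$ is a linear combination of values of words whose letters have weight less than $d'$. Thus the value of $ue$ is expressed through words all of whose letters precede $e$. These words are $\prec ue$, which proves the claim.

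Suppose that $W$ is infinite-dimensional. By the claim and K\"onig's lemma, there is an infinite word all of whose initial segments are irreducible. By (ii) it involves infinitely many different letters. Hence it has an initial segment
$$
u=w\,u_1b_1\,u_2b_2\cdots u_nb_n,
$$
where the $u_i$ are possibly empty strings of letters, and each $b_i$ is a letter greater than all letters to its left. For $u_i=x_1\cdots x_l$ put
$$
g_i=[x_1,[x_2,\dots,[x_l,b_i]\dots]]\in B .
$$
The associative expansion of $g_i$ consists of $u_ib_i$ and of signed rearrangements of this string in which $b_i$ is not the last letter.

We may assume that $z_1\cdots z_n$ occurs in $f$ with coefficient $1$. Expand the equality $wf(g_1,\dots,g_n)=0$. Each term consists of $w$ and $n$ blocks, one from each $g_i$, and one of the terms is $u$. Let $u'$ be any other term, and let $i$ be the largest index such that the $i$-th block of $u'$ is not the summand $u_ib_i$ of $g_i$. Then $u'$ is obtained from $u$ by rearranging the string $u_1b_1\cdots u_ib_i$ so that $b_i$ is no longer last. The letter $b_i$ is the greatest in this string and occurs in it once. Therefore $\mu(u')=\mu(u)$ and $\sigma(u')<\sigma(u)$. This contradicts the irreducibility of $u$.
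\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{t-lie}. The next lemma supplies conditions (i) and (ii).

\begin{lemma}\label{l-act}
Let $1\ne\psi\in A$, and let $r$ be as in {\rm (a)}. Then the module $[L,\psi]_{\geq r}$ over $B=C_L(\psi)$ satisfies conditions {\rm (i)} and {\rm (ii)} of Lemma~\ref{l-words}.
\end{lemma}

\begin{proof}
Let $\rho$ be the representation of $B$ on $[L,\psi]_{\geq r}$. Let $\varkappa_1,\varkappa_2,\dots$ be left-normed commutators, each in $r$ distinct variables, with no variable shared. All their values on $B$ lie in $B_{\geq r}$. For a finite set of indices $I$, let $s_I$ be the sum of the associative products of the $\varkappa_i$, $i\in I$, taken in all orders. By (a), the nonzero multilinear polynomial $s_I$ vanishes on $\rho(B)$ when $|I|=n$, and hence whenever $|I|\geq n$. This gives (i).

If $I'$ denotes the complement of $I$ in $\{1,\dots,2n-1\}$, then
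$$
\sum_{\pi\in S_{2n-1}}[z,\varkappa_{\pi(1)},\dots,\varkappa_{\pi(2n-1)}]=\sum_I(-1)^{|I|}s_I\,z\,s_{I'} .
$$
One of $I,I'$ has at least $n$ elements, so the left-hand side is a polynomial identity of the Lie algebra $\rho(B)$. By (b), the operator $\rho(b)$ is nilpotent, and hence ad-nilpotent, for every homogeneous $b\in B$. By Theorem~\ref{t-z}, finitely many such operators generate a nilpotent Lie algebra. It has a finite basis consisting of homogeneous nilpotent operators. By the Poincar\'e--Birkhoff--Witt theorem, the associative algebra that it generates is finite-dimensional. Being positively graded, this algebra is nilpotent, which gives (ii).
\end{proof}

Condition (iii) will come from the following lemma, which is the only place where (c) is used.

\begin{lemma}\label{l-ab}
Let $t\geq1$ and $V=L_{\geq t}/[L_{\geq t},L_{\geq t}]$. Then $[V,A]$ is finite-dimensional.
\end{lemma}

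\begin{proof}
The space $V$ is a module over the finite-dimensional Lie algebra $P=L/L_{\geq t}$, generated by $V_{(t)}$. Filter it by the $A$-invariant subspaces $V^0=V_{(t)}$ and $V^{i+1}=V^i+V^iP$. The associated graded space is a finitely generated module over the symmetric algebra of $P$. Extend scalars to the algebraic closure $\bar F$, and denote the resulting module by $E$ and the resulting polynomial algebra by $R$. The group $A$ acts compatibly on both, and $\dim[E,A]=\dim[V,A]$.

The decomposition $V=C_V(A)\oplus[V,A]$ respects the filtration. Hence, by (b) and (c), for each $1\ne\psi\in A$,
\begin{itemize}
\item every element of $[E,A]$ is annihilated by a power of any given homogeneous element of $C_P(\psi)$;
\item every element of $C_E(A)$ is annihilated by a power of any given homogeneous element of $[P,\psi]$.
\end{itemize}

Consider the finitely generated $A$-invariant submodule $N=[E,A]R$, and let $\n$ be a maximal ideal of $R$ with $N\n\ne N$. We claim that $P\subseteq\n$. Some element of $[E,A]$ lies outside $N\n$, so the first property gives $C_P(\psi)\subseteq\n$ for all $\psi\ne1$. It remains to show that $[P,\psi]\subseteq\n$ for one $\psi\ne1$.

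If $\n$ is invariant under some $\psi\ne1$, this is clear, since $\psi$ acts trivially on $R/\n=\bar F$. Otherwise the ideals $\n^\alpha$, $\alpha\in A$, are distinct. By the Chinese remainder theorem there is $v\in N\setminus N\n$ that lies in $N\n^\alpha$ for all $\alpha\ne1$. Then $\sum_{\alpha\in A}v^\alpha$ is a fixed element of $N$ outside $N\n$, and the second property gives $[P,\psi]\subseteq\n$.

Thus the only maximal ideal that can occur in the support of $N$ is the one generated by $P$. Therefore $N$ is finite-dimensional, and so is $[E,A]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lie}]
It suffices to prove that $[L,\psi]$ is finite-dimensional for a given $\psi\in A$ of order $m>1$. Let $r$ be as in (a). The conclusions of Lemmas~\ref{l-act} and~\ref{l-ab} survive extension of the field, and we use nothing else. So we may assume that $F$ contains a primitive $m$-th root of unity $\omega$. Then
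$$
L=\bigoplus_{j\in\Z/m\Z}L_j,\qquad L_j=\{v\in L\mid v^\psi=\omega^jv\},\qquad [L_i,L_j]\subseteq L_{i+j}.
$$
For $0\leq k\leq m-1$ and $t\geq r$, let $S_k(t)$ be the subalgebra generated by the subspaces $(L_j)_{\geq t}$ with $k<j\leq m-1$. It is homogeneous for both gradings and is normalized by $L_0$. We prove by induction on $k$ the assertion
\begin{equation}\label{e-ind}
\text{for every }t\geq r\text{ there is }t'\text{ such that }[L,\psi]_{\geq t'}\subseteq S_k(t).
\end{equation}
This is obvious for $k=0$. For $k=m-1$ it is the required result, since $S_{m-1}(t)=0$.

Let $k\geq1$ and $t\geq r$. Consider the graded $L_0$-module
$$
W=(L_k)_{\geq t}\big/\big(S_k(t)\cap L_k\big).
$$
By Lemma~\ref{l-act} it satisfies conditions (i) and (ii) of Lemma~\ref{l-words}. To verify (iii), let $s\geq t$. By the induction hypothesis there is $s'\geq s$ with $[L,\psi]_{\geq s'}\subseteq S_{k-1}(s)$. By Lemma~\ref{l-ab} the subspace
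$$
D=[L_{\geq s'},L_{\geq s'}]\cap L_k
$$
has finite codimension in $L_k$. It is spanned by commutators $[u,v]$ of eigenvectors from $L_{\geq s'}$. Since $k\ne0$, we may assume that $v\in[L,\psi]$, so that $v\in S_{k-1}(s)$. Express $v$ in the generators of $S_{k-1}(s)$ and apply the Jacobi identity. We see that $[u,v]$ is a sum of commutators $[u',v']$ with
$$
u'\in(L_{k-j})_{\geq s},\qquad v'\in(L_j)_{\geq s},\qquad k\leq j\leq m-1 .
$$
If $j=k$, then $[u',v']\in[(L_k)_{\geq s},L_0]$. If $j>k$, then $k-j$ is congruent to $m+k-j$, and $k<m+k-j\leq m-1$; hence $[u',v']\in S_k(t)$. Thus the image of $D$ in $W$ lies in $W_{\geq s}L_0$. It follows that $W_{\geq s}/W_{\geq s}L_0$ is finite-dimensional, so the graded module $W_{\geq s}$ is finitely generated.

By Lemma~\ref{l-words}, $W$ is finite-dimensional. This means that $S_k(t)$ contains $(L_k)_{\geq s}$ for some $s\geq t$. Then $S_k(t)\supseteq S_{k-1}(s)$, and \eqref{e-ind} follows from the induction hypothesis.
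\end{proof}

\section{Finitely generated pronilpotent groups}\label{s-pron}

We now transfer Theorem~\ref{t-lie} to groups.

\begin{proposition}\label{p-pron}
Suppose that condition {\rm (1)} of Theorem~\ref{t-main} holds and that $G$ is finitely generated and pronilpotent. Then $A$ centralizes $\g_k(G)$ for some $k$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the associated Lie algebra over $\widehat\Z$, and put $M=[\Lambda,A]$. Multiplication by $|A|$ is bijective on $\Lambda$, so $\Lambda=C_\Lambda(A)\oplus M$. In particular, each $M_{(k)}$ is a finitely generated $\widehat\Z$-module. Since $[M,C_\Lambda(A)]\subseteq M$, the submodule
$$
J=M+[M,M]
$$
is an ideal. It is generated as an ideal by $M_{(1)}$, because $A$ fixes the generators of $\Lambda$ modulo $M_{(1)}$. Hence $J_{(k+1)}=[J_{(k)},\Lambda_{(1)}]$ for all $k$. If $J_{(k)}=0$ for some $k$, then $A$ acts trivially on $\g_i/\g_{i+1}$ for all $i\geq k$. By coprimeness $A$ then centralizes $\g_k$, as required.

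Suppose instead that all the $J_{(k)}$ are nonzero. They are finitely generated $\widehat\Z$-modules, and their annihilators form an ascending chain of proper ideals. Choose a maximal ideal $\m$ of $\widehat\Z$ containing this chain. Then the localizations satisfy
\begin{equation}\label{e-loc}
(J_{(k)})_\m\ne0\qquad\text{for all }k.
\end{equation}
Consider the graded Lie algebra $L=\Lambda/\m\Lambda$ over the field $F=\widehat\Z/\m$. (The ideal $\m$ need not be closed, and $F$ may have characteristic zero.) We have $[L,A]=M/\m M$. Since $M_{(1)}=J_{(1)}$, Nakayama's lemma and \eqref{e-loc} give $L\ne0$. As $|A|L=L$, the order of $A$ is invertible in $F$.

We check the hypotheses of Theorem~\ref{t-lie}. Let $1\ne\psi\in A$. Every element of $C_L(\psi)_{(k)}$ is the image of an element of $C_G(\psi)\cap\g_k$, and similarly for $C_L(A)$. Every element of $[L,\psi]_{(k)}$ is the image of a commutator $[v,\psi]$ with $v\in\g_k$. Hence (c) follows directly from (R).

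For the other two conditions, note that any open subgroup of $G$ contains some $\g_r$. Note also that for $g_0\in G$, $v\in\g_k$ and $\alpha\in A$ we have
\begin{equation}\label{e-shift}
[g_0v,\alpha]=[g_0,\alpha]\,u,\qquad\text{where }u\in\g_k\text{ and }\bar u=[\bar v,\alpha].
\end{equation}

By (L), the space $G\times C_G(\psi)$ is the union of the closed sets
$$
\{(g,b)\mid [[g,\psi],{}_nb]=1\},\qquad n=1,2,\dots
$$
By the Baire category theorem one of them has an interior point $(g_0,b_0)$. Thus there are $n,r$ such that $[[g,\psi],{}_nb]=1$ for all $g\in g_0\g_r$ and $b\in b_0(C_G(\psi)\cap\g_r)$. Now \eqref{e-shift} and Lemma~\ref{l-lin}(ii), with $x_0=[g_0,\psi]$, give (a).

Finally, fix $b\in C_G(\psi)\cap\g_l$ and $\alpha\in A$. The same category argument in $G$ yields $g_0,n,r$ such that $[[g,\alpha],{}_nb]=1$ for all $g\in g_0\g_r$. By \eqref{e-shift} and Lemma~\ref{l-lin}(i), the operator $(\operatorname{ad}\bar b)^n$ annihilates $[L,\alpha]_{\geq r}$. By (L), each element of a homogeneous basis of the remaining finite-dimensional part of $[L,\alpha]$ is also annihilated by a power of $\operatorname{ad}\bar b$. Letting $\alpha$ run over $A$, we obtain (b).

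By Theorem~\ref{t-lie} there is $k_0$ such that $M_{(k)}=\m M_{(k)}$ for all $k\geq k_0$. By Nakayama's lemma, $(M_{(k)})_\m=0$ for these $k$. Since $J=M+[M,M]$, we get $(J_{(2k_0)})_\m=0$, contrary to \eqref{e-loc}.
\end{proof}

\section{Reduction to pronilpotent groups}\label{s-fin}

The assumption of pronilpotency is removed by a statement about finite groups.

\begin{proposition}\label{p-fin}
If $G$ is finite and condition {\rm (1)} of Theorem~\ref{t-main} holds, then $G/Z$ is nilpotent.
\end{proposition}

\begin{proof}
We repeatedly use the following fact: if a $p'$-element $y$ acts on an abelian $p$-group $W$, then $[w,{}_ny]=1$ for $w\in W$ implies $[w,y]=1$.

We first show that $[G,A]$ is nilpotent. Let $G$ be a counterexample of least order. Then $G=[G,A]$, and $G/V$ is nilpotent for a minimal $A$-invariant normal subgroup $V$.

Suppose that $V$ is an elementary abelian $p$-group. As $G$ is not nilpotent, it has an invariant Sylow subgroup $Q$, for a prime other than $p$, such that $W=[V,Q]\ne1$. We have $C_W(Q)=1$. We also have $Q=[Q,A]$, because $Q$ maps isomorphically onto a Sylow subgroup of the nilpotent group $G/V=[G/V,A]$. By (R), the subgroup $C_W(A)$ is centralized by $I_Q(A)$, and hence by $Q$. So $C_W(A)=1$, and $W$ is generated by $I_W(A)$. By (L), the subgroup $C_Q(\psi)$ then centralizes $W$ for each $\psi\ne1$. Therefore $(Q/C_Q(W))A$ is a Frobenius group with complement $A$, and its kernel has no nontrivial fixed points in $W$. This forces $C_W(A)\ne1$ by \cite[Theorem~15.16]{isa}, a contradiction.

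Thus $V=S_1\times\dots\times S_k$ is a product of non-abelian simple groups. If $A$ centralized $V$, then $V$ would be central in $G=[G,A]$ by \eqref{e-core}. So $[V,A]$ is a nontrivial normal subgroup of $V$, and it is not nilpotent. By minimality $G=V$, and $A$ permutes the $S_i$ transitively.

Let $k>1$. Take an invariant Sylow $p$-subgroup $P\ne1$ with $p$ odd. Let $N_i$ be the normalizer in $S_i$ of the centre of the Thompson subgroup of $P\cap S_i$. Then $N=N_1\times\dots\times N_k$ is a proper invariant subgroup, so $[N,A]$ is nilpotent. Since $A$ moves $S_1$, the subgroup $[N,A]$ projects onto $N_1$, and $N_1$ is nilpotent. By the Glauberman--Thompson theorem \cite[Theorem~8.3.1]{gor}, the simple group $S_1$ has a normal $p$-complement, which is absurd.

So $G$ is simple, and some $\psi\in A$ acts nontrivially on it. By the classification (see \cite{gls}), $G$ is of Lie type in some characteristic $p$, and $\psi$ acts as a conjugate of a field automorphism of odd order. Such an automorphism normalizes a Borel subgroup $B$ and acts nontrivially on its Cartan factor $B/O_p(B)$. All $\psi$-invariant Borel subgroups are conjugate under $C_G(\psi)$, so we may take for $B$ the normalizer of an $A$-invariant Sylow $p$-subgroup. By minimality $[B,A]$ is nilpotent, and therefore lies in the Fitting subgroup $O_p(B)$ of $B$. This is a contradiction.

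Now let $G$ be any group as in the proposition. Put $M=[G,A]$ and $C=C_G(A)$. We have shown that $M$ is nilpotent, so each Sylow subgroup $M_p$ is generated by $I_{M_p}(A)$. By (L), a $p'$-element of $C$ centralizes the Frattini quotient of $M_p$, and hence $M_p$ itself. Thus $G=MC$ induces a $p$-group of automorphisms on $M_p$ for every $p$. It follows that $M$ lies in the hypercentre of $G$ and that $C/C_C(M)$ is nilpotent. By \eqref{e-core} we have $C_C(M)=Z$. Hence $G/MZ$ is nilpotent, and so is $G/Z$.
\end{proof}

\begin{corollary}\label{c-fg}
Suppose that condition {\rm (1)} of Theorem~\ref{t-main} holds. Then for every finitely generated $A$-invariant subgroup $H$ there is $k$ such that $A$ centralizes $\g_k(H)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p-fin}, applied to the finite quotients of $H$, the group $A$ centralizes $\g_\infty(H)=\bigcap_i\g_i(H)$. By Proposition~\ref{p-pron} it centralizes $\g_k(H)/\g_\infty(H)$ for some $k$. The result follows by coprimeness.
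\end{proof}

\section{Local nilpotency}\label{s-end}

Corollary~\ref{c-fg} places $\g_k(H)$ inside $C_G(A)$. To reach $Z$ we need one value of $k$ that serves for all conjugates of $C_G(A)$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
(1)$\Rightarrow$(2). Every finite subset of $G$ lies in a finitely generated invariant subgroup $H$, so it suffices to show that $\g_k(H)\leq Z$ for some $k$. We work in $GA$. The sets
$$
E_k=\{g\in G\mid \g_k(H)\text{ centralizes }A^g\}
$$
are closed and increase with $k$. Let $K\geq H$ be any finitely generated invariant subgroup. By Corollary~\ref{c-fg}, some $\g_k(K)$ centralizes $A$. Being normal in $K$, it centralizes $A^g$ for all $g\in K$, so that $K\subseteq E_k$. In particular, the $E_k$ cover $G$. By the Baire category theorem one of them contains a coset $g_0U$ of an invariant open normal subgroup $U$. Choose $K$ as above with $g_0\in K$ and $G=UK$, and then choose $k$ with $K\cup g_0U\subseteq E_k$.

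Let $D$ be the centralizer of $\g_k(H)$ in $GA$. Since $K\subseteq E_k$, the subgroup $D$ contains $A$ and $[K,A]$. Since $g_0U\subseteq E_k$, it contains $[U,A^{g_0}]=[U,A]^{g_0}$. Now $g_0\in K=C_K(A)[K,A]$, and $C_K(A)$ normalizes $[U,A]$. Hence $[U,A]\leq D$, and so $A^u\leq D$ for every $u\in U$. An arbitrary $g\in G$ can be written as $g=cuv$ with $c\in C_K(A)$, $u\in U$ and $v\in[K,A]$. Then $A^g=(A^u)^v\leq D$. By \eqref{e-core} we obtain $\g_k(H)\leq Z$.

(2)$\Rightarrow$(3). Put $M=[H,A]$ and choose $k$ with $\g_k(H)\leq Z$. By \eqref{e-core} the subgroup $\g_k(M)$ is central in $M$, so $M$ is nilpotent. Since $M=[M,A]$, the group $A$ has no nontrivial fixed points in $M/M'$. Therefore
$$
[M,{}_kH]\leq M\cap Z\leq M'.
$$
Thus $H$ acts nilpotently on $M/M'$. It then acts nilpotently on each factor $\g_i(M)/\g_{i+1}(M)$, in which the image of the $i$-th tensor power of $M/M'$ is dense. Hence $[M,{}_nH]=1$ for some $n$.

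(3)$\Rightarrow$(1). Let $x=[g,\alpha]$ and $y\in G$. Applying (3) to a subgroup $H$ containing $g$ and $y$, we see that $\langle x,y\rangle$ is nilpotent.

Assume now that these conditions hold. By \eqref{e-core}, the subgroup $[G,A]\cap Z$ is central in $[G,A]$, so $[G,A]$ is locally nilpotent by (2). Suppose that $C_G(A)$ is an Engel group, and let $x,y\in G$. By (2) we have $z=[x,{}_ky]\in Z$ for some $k$. Write $y=cv$ with $c\in C_G(A)$ and $v\in[G,A]$. Then $y$ acts on $Z$ as $c$ does, whence $[z,{}_ny]=[z,{}_nc]=1$ for large $n$. So $G$ is an Engel group, and it is locally nilpotent by the Wilson--Zelmanov theorem \cite{wi-ze}.
\end{proof}

This also proves Theorem~\ref{t-prime}. It remains to derive the two corollaries.

\begin{proof}[Proof of Corollary~\ref{c-fin}]
If $G/Z$ is $k$-Engel, then $[G,A]$ is $(k+1)$-Engel by \eqref{e-core}, so it suffices to consider $G/Z$. Suppose that there is no bound. Then for some fixed $A$ and $n$ there are groups $G_1,G_2,\dots$ satisfying the hypothesis, with corresponding subgroups $Z_i$, such that $G_i/Z_i$ is not $i$-Engel. The group $G=\prod G_i$ satisfies condition (1) of Theorem~\ref{t-main}, and its subgroup $Z$ is $\prod Z_i$. But $G/Z=\prod G_i/Z_i$ is not an Engel group, contrary to that theorem.
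\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-orb}]
We may assume that $A\ne1$. By Theorem~\ref{t-main} it suffices to prove the following. If $\f$ is a coprime automorphism of a finitely generated profinite group $H$ whose orbits generate nilpotent subgroups, then $N=[H,\f]$ lies in a finite term of the upper central series of $H$.

First let $\f$ have prime order. We use two results of \cite[Theorem~1.1(a) and Lemma~2.8]{ks26}: the subgroup $N$ is pronilpotent, and every element of a pronilpotent $\f$-invariant subgroup $K$ is uniquely a product $cx$ with $c\in C_K(\f)$ and $x=[g,\f]$, $g\in K$. We argue as in \cite[Lemma~2.9]{ks26}. Let $c\in C_H(\f)$ and $x=[g,\f]$, $g\in H$. The orbit of $cx$ generates a nilpotent subgroup $K$, in which we have a decomposition $cx=c'x'$. Since $H=C_H(\f)N$, both $x$ and $x'$ are commutators of elements of $N$ with $\f$. Uniqueness in $N$, applied to $x'=(c'^{-1}c)x$, gives $c=c'$. Hence $c,x\in K$, and $\langle c,x\rangle$ is nilpotent. The same holds for every nontrivial power of $\f$. So condition (1) of Theorem~\ref{t-main} holds for $\langle\f\rangle$, and condition (3) is the required assertion.

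In general we use induction on the order of $\f\ne1$. Let $\psi$ be a power of $\f$ of prime order. By the previous paragraph, $[H,\psi]$ lies in a finite term of the upper central series of $H$. The automorphism induced by $\f$ on $H/[H,\psi]$ has smaller order, and the induction hypothesis completes the proof.
\end{proof}

\noindent\textit{Remark.} Theorem~\ref{t-prime} is stated for the commutators with $\f$ only, whereas $I_G(\langle\f\rangle)$ also contains those with the powers of $\f$. The proof of (1)$\Rightarrow$(2) applies unchanged to the smaller set. Indeed, for $A=\langle\f\rangle$ of prime order, the elements $[g,\f]$ generate $[G,A]$, which is all that \S\,\ref{s-fin} uses. In \S\,\ref{s-pron} it is enough to take $\psi=\alpha=\f$, since $C_L(\psi)=C_L(\f)$ and $[L,\psi]=[L,\f]$ for all $\psi\ne1$.

\end{document}
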